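\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\qed}{\hfill\rule{2mm}{3mm}\medskip}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\E}{{\sf E}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\rm mix}}

\title{Mixing of the down-up walk on matchings of given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph of bounded degree, and let $k$ be at most $1-\delta$ times its matching number. Jain, Perkins, Sah and Sawhney conjectured that the down-up walk on the $k$-edge matchings of $G$ mixes in $O(n\log n)$ steps. We prove this, with the optimal bound $O(k\log k)$, for the walk that replaces a random edge by a random available edge. The same holds for $b$-matchings with arbitrary capacities. The starting point is a log-concavity statement, obtained by the method Kahn and Neiman used for competing urns.

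We also show that the conjecture is false for the version of the walk that proposes an arbitrary edge and rejects it if it is unavailable. That chain mixes in $O(n^2\log n)$ steps, and no exponent below $2$ works for all $\delta$.
\end{abstract}

\section{Introduction}\label{Intro}

The {\em down-up walk} moves among the $k$-edge matchings of a graph $G=(V,E)$ by exchanging one edge at a time. From a matching $M$, delete a uniformly chosen edge to get $S$. Call an edge $e\notin S$ {\em addable} to $S$ if $S+e$ is a matching. There are two usual ways to finish the step.

\mn
$(P)$ Add a uniformly chosen addable edge (possibly the one just deleted).

\mn
$(Q)$ Choose $e$ uniformly from $E$. Move to $S+e$ if $e$ is addable, and otherwise return to $M$.

\mn
Both chains are symmetric, so the uniform measure $\mu$ is stationary for each. As usual, $\tmix(P,\eps)$ is the number of steps needed to come within total variation distance $\eps$ of $\mu$ from the worst starting state, and likewise for $Q$. We always take $\eps\le 1/2$.

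Suppose $G$ has $n$ vertices, $m$ edges, maximum degree at most $\Delta$ and matching number $\nu$, and that $k\le(1-\delta)\nu$ with $\delta>0$. (When $k=\nu$ the walk may be unable to move.) Jain, Perkins, Sah and Sawhney \cite{JPSS} gave a nearly linear time algorithm for sampling from $\mu$ in this range. They conjectured that the down-up walk itself mixes in $O_{\Delta,\delta}(n\log n)$ steps.

Jain and Mizgerd \cite{JM} proved a polynomial bound, with no degree restriction but with an exponent depending on $\delta$. To our knowledge this is the best previous result for the full range of $k$. Optimal mixing for independent sets of given size, below the computational threshold, is due to Jain, Michelen, Pham and Vuong \cite{JMPV}; applied to line graphs, it covers only part of the range. Much more is known when the size is allowed to fluctuate; see \cite{CLV,CG} and the recent papers \cite{CCZ,MY}. Our main result is

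\begin{thm}\label{Mthm}
For all $\Delta$ and $\delta>0$ there is a $C$ such that, whenever $G$ has maximum degree at most $\Delta$ and $1\le k\le(1-\delta)\nu$,
\[
\tmix(P,\eps)\le Ck\log(k/\eps).
\]
\end{thm}
The order $k\log k$ is already needed when $G$ is itself a matching with $2k$ edges, where $P$ is essentially the Bernoulli--Laplace chain \cite{DS}.

The argument applies to a larger class of subgraphs. For $b\in{\bf N}^V$, a {\em $b$-matching} is a set $M\subseteq E$ with $d_M(v)\le b_v$ for every $v$. Define addable edges, $P$, $Q$ and $\mu$ as before, with $b$-matchings in place of matchings, and let $\nu$ be the largest size of a $b$-matching.

\begin{thm}\label{Bthm}
Theorem \ref{Mthm} holds for $b$-matchings, for any $b$ with positive entries, with $C$ depending only on $\Delta$ and $\delta$.
\end{thm}

Since $Q$ also goes by the name of down-up walk, the conjecture has a second reading. For this one the answer is negative.

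\begin{thm}\label{Qthm}
{\rm (a)} In the setting of Theorem \ref{Bthm}, $\tmix(Q,\eps)\le Ckm\log(k/\eps)$.

\mn
{\rm (b)} For each $j\ge2$ there are arbitrarily large examples with $b\equiv1$, $\Delta=2$ and $\delta=1/(j+1)$ in which $\tmix(Q,1/4)=\Omega(n^{2-1/j})$.
\end{thm}

The connection with competing urns is as follows. Kahn and Neiman \cite[Section 3]{KN} consider balls dropped into urns with constrained loads. They show that the ratio of consecutive probabilities for one load is monotone in the constraints, and that these probabilities are log-concave. The two facts are proved together, by removing a ball and comparing a ratio of sums with its extreme term.

We regard an edge as a ball that lands in both of its ends or in neither, and run the same kind of induction. This shows that the numbers of $b$-matchings of each size are log-concave. Consequently $k$ is the {\em most likely} size at some bounded activity. That is enough to transfer estimates from the model with fluctuating size to $\mu$ at the cost of a constant factor. It replaces the zero-free regions and local limit expansions of \cite{JPSS,JMPV}.

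Section \ref{Setup} reduces the upper bounds to a log-Sobolev inequality, Theorem \ref{LSI}, and collects some facts about entropy. Section \ref{LC} contains the induction, and Section \ref{Size} uses it to condition on the size. Theorem \ref{LSI} is proved in Section \ref{Proof}. The example for Theorem \ref{Qthm}(b) is in Section \ref{Remks}.

\mn
{\bf Some notation.}
Two edges are {\em adjacent} if they share a vertex, and {\em components} of a set of edges refer to this relation. An {\em instance} $(H,b)$ is a graph of maximum degree at most $\Delta$ with nonnegative capacities. An edge is {\em live} if both its ends have positive capacity. We write $N_j$ for the number of $b$-matchings of size $j$ and $a(S)$ for the number of edges addable to $S$.

For $U\subseteq E$, conditioning on $M\sm U=\tau$ leaves the {\em residual} instance $(U,b-d_\tau)$. A superscript $\tau$ denotes this conditioning, and a subscript $e$ denotes the law of the indicator of $\{e\in M\}$. For $h\in{\bf R}^E$ we also write $h$ for the random variable $\sum_{e\in M}h_e$, and $\|h\|$ is the Euclidean norm.

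Relative entropy is $D(\omega\|\pi)$. If $\omega=g^2\pi$, it equals $\Ent_\pi(g^2)$, where $\Ent f=\E f\log f-\E f\log\E f$. We use without comment the chain rule, tensorization of entropy for product measures, and the inequalities
\[
\E_\omega F\le D(\omega\|\pi)+\log\E_\pi e^F,\qquad
\Ent(g^2)\ge\Var(g)\quad(g\ge0).
\]
The letters $c$ and $C$ denote positive constants, not always the same, depending only on the parameters of the statement being proved.

\section{Setting up}\label{Setup}

We work in the setting of Theorem \ref{Bthm}, so $\nu\ge m/(2\Delta)$. A {\em swap} is a pair of $k$-edge $b$-matchings $M$ and $M'=M-e+e'$ with $e\ne e'$. It is {\em local} if $e$ and $e'$ are adjacent. Set
\[
\cS(g)=\sum\mu(M)\,(g(M')-g(M))^2,
\]
the sum running over all swaps, and let $\cL(g)$ be the same sum over local swaps. Our main inequality is

\begin{thm}\label{LSI}
If $m/(16\Delta)\le k\le(1-\delta)\nu$, then for all $g\ge0$,
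\[
\Ent_\mu(g^2)\le C\left(\cS(g)/m+\cL(g)\right),
\]
with $C$ depending only on $\Delta$ and $\delta$.
\end{thm}

\noindent
{\em Proof of Theorems \ref{Bthm} and \ref{Qthm}(a).}
First let $k\ge m/(16\Delta)$, and let $\omega=g^2\mu$ be the current law. For a $b$-matching $S$ of size $k-1$, let $\bar g_S$ be the average of $g(S+e)$ over addable $e$, and set
\[
v(S)=\sum_e(g(S+e)-\bar g_S)^2,
\]
again over addable $e$. Then
\begin{equation}\label{stars}
\cS(g)=\frac2{N_k}\sum_Sa(S)v(S),\qquad
\cL(g)\le\frac{8\Delta}{N_k}\sum_Sv(S).
\end{equation}
The inequality holds because $(x-y)^2\le2(x-\bar g_S)^2+2(y-\bar g_S)^2$ and each edge has fewer than $2\Delta$ neighbors.

Under $\mu$, the intermediate state is $S$ with probability $a(S)/(kN_k)$. A step of $P$ makes the conditional law given $S$ uniform. So it lowers the relative entropy by at least the average conditional entropy of $g^2$, and hence by at least the average conditional variance of $g$, which is $\sum_Sv(S)/(kN_k)$.

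Given $S$, a step of $Q$ does the same with probability $a(S)/m$, and otherwise does nothing. By convexity it lowers the relative entropy by at least
\begin{equation}\label{Qdrop}
\frac1{kmN_k}\sum_Sa(S)v(S)=\frac{\cS(g)}{2km}.
\end{equation}
Since $a(S)\le m$ and $\cL\le\cS$, Theorem \ref{LSI} and (\ref{stars}) give
\[
D(\omega P\|\mu)\le(1-c/k)D(\omega\|\mu),\qquad
D(\omega Q\|\mu)\le(1-c/(km))D(\omega\|\mu).
\]
Initially $D\le m\le16\Delta k$, so Pinsker's inequality gives both bounds.

For $k<m/(16\Delta)$ a standard coupling suffices (cf.\ \cite{BD}). Let $|M\sm M'|=d$. With probability $1-d/k$ delete the same uniformly chosen common edge from both. Otherwise delete uniformly chosen edges of $M\sm M'$ and $M'\sm M$. Call the results $S$ and $S'$. At most $2\Delta k$ edges fail to be addable to $S$, and likewise for $S'$. At most $4\Delta d$ edges are addable to exactly one of them.

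For $P$, let each chain take the first addable edge in a common sequence of uniform edges. For $Q$, use a common proposal. The expected new distances are at most
\[
d-\frac dk+\frac{4\Delta d}{m-2\Delta k}
\qquad\mbox{and}\qquad
d+\frac{4\Delta d}m-\frac dk\Big(1-\frac{4\Delta k}m\Big)
\]
respectively. Both are at most $d(1-1/(2k))$, so both chains mix in $O(k\log(k/\eps))$ steps.\qed

The rest of this section records four general facts. In each, $\pi$ is a probability measure on a finite set, which we identify with its support. The first two are standard.

\begin{lemma}\label{crude}
Suppose $\pi\ge\alpha$ everywhere, and $\Gamma$ is a connected graph on the support, with edges oriented arbitrarily. Then for $g\ge0$,
\[
\Ent(g^2)\le4\alpha^{-3}\sum_{(x,y)\in\Gamma}\pi(x)(g(y)-g(x))^2.
\]
\end{lemma}
{\em Proof.}
We have
\[
\Ent(g^2)\le\frac{\Var(g^2)}{\E g^2}\le\frac{4\max g^2}{\E g^2}\,\Var(g)\le\frac4\alpha\Var(g).
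\]
Any two points are joined by a path of length at most $1/\alpha$. So by Cauchy--Schwarz, $\Var(g)$ is at most $\alpha^{-2}$ times the sum in the statement.\qed

\begin{lemma}\label{tight}
Let $\cE(g)=\sum w(x,y)(g(y)-g(x))^2$ with $w\ge0$. If $\Ent(g^2)\le\cE(g)+\frac12\E g^2$ for all $g\ge0$, then $\Ent(g^2)\le16\,\cE(g)$ for all $g$.
\end{lemma}
{\em Proof.}
If $g\ge0$ and $\pi(g>0)\le1/2$, then $\Ent(g^2)\ge(\log2)\E g^2$, so $\E g^2\le6\cE(g)$. Applying this to the positive and negative parts of $g$ minus a median gives $\Var(g)\le6\cE(g)$ for every $g$. Now use Rothaus' inequality \cite{Rot},
\[
\Ent(g^2)\le\Ent((g-\E g)^2)+2\Var(g),
\]
and apply the hypothesis to $|g-\E g|$.\qed

Say that a measure $\pi$ on sets of edges is {\em $C$-subadditive} if
\[
\sum_eD(\omega_e\|\pi_e)\le C\,D(\omega\|\pi)\qquad\mbox{for all }\omega\ll\pi.
\]

\begin{lemma}\label{subadd}
Suppose each $p_e=\pi(e\in M)$ is $0$ or lies in $[c,1-c]$, and that for some $C\ge1$,
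\begin{equation}\label{mgf}
\log\E_\pi e^{h-\E_\pi h}\le C\|h\|^2\qquad\mbox{whenever }\|h\|_\infty\le1.
\end{equation}
Then $\pi$ is $(4C/c^2)$-subadditive.
\end{lemma}
{\em Proof.}
Let $x_e=\omega(e\in M)-p_e$. Taking $h=x/(2C)$ gives
\[
D(\omega\|\pi)\ge\langle h,x\rangle-C\|h\|^2=\|x\|^2/(4C).
\]
On the other hand $D(\omega_e\|\pi_e)\le x_e^2/(p_e(1-p_e))\le x_e^2/c^2$ when $p_e>0$, and it is $0$ otherwise.\qed

The last fact is a form of the block factorization of Chen, Liu and Vigoda \cite{CLV}, allowing for exceptional conditionings. Let $U_p$ contain each edge independently with probability $p$. For $\omega\ll\pi$ put
\[
\varphi(p)=\E\,D(\omega^\tau\|\pi^\tau),\qquad \tau=M\sm U_p,
\]
where $M$ has law $\omega$ and is independent of $U_p$. Thus $\varphi(1)=D(\omega\|\pi)$. If $\omega=g^2\pi$, then $\varphi(p)$ is also the average of $\Ent_{\pi^\tau}(g^2)$ when $M$ has law $\pi$.

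\begin{lemma}\label{local}
Let $\pi\ge e^{-K}$ on its support, let $|E|\le m$, and let $C\ge1$ and $0<\theta<1$. Suppose that for every $M$ and every $p\in[\theta,1]$, the measure $\pi^{M\sm U_p}$ on subsets of $U_p$ is $C$-subadditive with probability at least $1-\eta$. Then
\[
D(\omega\|\pi)\le\theta^{-C}\left(\varphi(\theta)+\eta mK\right).
\]
\end{lemma}
{\em Proof.}
By the chain rule, removing $e$ from $U$ lowers the average of $D(\omega^\tau\|\pi^\tau)$ by the average of $D(\omega^\tau_e\|\pi^\tau_e)$. Differentiating in $p$ therefore gives
\[
p\varphi'(p)=\E\sum_{e\in U_p}D(\omega^\tau_e\|\pi^\tau_e)\le C\varphi(p)+\eta mK,
\]
since each summand is at most $K$. Now integrate $(p^{-C}\varphi)'$ from $\theta$ to $1$.\qed

\section{Log-concavity}\label{LC}

To avoid zero denominators we begin with soft constraints. Let $G$ be a graph with $m$ edges. Let $f=(f_v)_{v\in V}$, where each $f_v:{\bf Z}\to(0,\infty)$ is log-concave. Set
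\[
Z_k(G,f)=\sum_{F\subseteq E,\ |F|=k}\ \prod_vf_v(d_F(v)),\qquad
R_k(G,f)=\frac{Z_{k+1}(G,f)}{Z_k(G,f)}.
\]
Let $\Pr_{k,f}$ be the corresponding measure on $k$-subsets of $E$. Write $f^v$ for $f$ with $f_v(x)$ replaced by $f_v(x+1)$, and use $f^{vu}$ and so on for repeated shifts.

\begin{thm}\label{ratio}
For every vertex $v$,

\mn
{\rm (a)} $R_k(G,f^v)\le R_k(G,f)$ for $0\le k\le m-1$, and

\mn
{\rm (b)} $R_{k+1}(G,f)\le R_k(G,f^v)$ for $0\le k\le m-2$.
\end{thm}

As in \cite{KN}, we repeatedly use the fact that a ratio of sums of positive terms lies between the smallest and largest of the termwise ratios. The choice of edge in the proof of (b) follows a device of Chen and Gu \cite{CG}.

\mn
{\em Proof.}
Let $v$ have degree $d$. For $0\le t\le d$ and $0\le l\le m-d$, let $T(t,l)>0$ be the sum of $\prod_{w\ne v}f_w(d_F(w))$ over sets $F$ having $t$ edges at $v$ and $l$ other edges. Put $\rho(t,l)=T(t,l+1)/T(t,l)$. We prove (a) and (b) by induction on $m$, together with
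\begin{equation}\label{slice}
\rho(t,l+1)\le\rho(t+1,l)\qquad(0\le t\le d-1,\ \ 0\le l\le m-d-2).
\end{equation}
There is nothing to prove when $m=0$.

For an edge $e=vu$, let $T_e,\rho_e$ refer to $(G-e,f)$, and let $T'_e,\rho'_e$ refer to $(G-e,f^u)$. Removing one of the chosen edges at $v$, in all possible ways, gives
\[
(t+1)\,T(t+1,l)=\sum_{e\ni v}T'_e(t,l).
\]
So we may fix $e=vu$ with $\rho'_e(t,l)\le\rho(t+1,l)$. For this edge,
\[
T(t,\cdot)=T_e(t,\cdot)+T'_e(t-1,\cdot),
\]
the last term being absent if $t=0$. Thus (\ref{slice}) will follow from
\[
\rho_e(t,l+1)\le\rho'_e(t,l)\qquad\mbox{and, for $t\ge1$,}\qquad
\rho'_e(t-1,l+1)\le\rho'_e(t,l).
\]
The second of these is (\ref{slice}) for $(G-e,f^u)$. For the first, apply (b) to $G-e$ at the vertex $u$, with $k=t+l$ and with $f_v(x)$ replaced by $s^{|x-t|}$, and let $s\to0$. This proves (\ref{slice}).

Under $\Pr_{k,f}$, the probability that $d_F(v)=t$ is proportional to $f_v(t)T(t,k-t)$. By (\ref{slice}), the likelihood ratio of the law at $k+1$ to the law at $k$ is nondecreasing in $t$. (It may be $0$ at the left end of the range and $\infty$ at the right.) Hence
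\begin{equation}\label{stoch}
\mbox{$d_F(v)$ is stochastically increasing in $k$.}
\end{equation}
Now $Z_k(G,f^v)/Z_k(G,f)$ is the $\Pr_{k,f}$-expectation of $f_v(d_F(v)+1)/f_v(d_F(v))$, which is a nonincreasing function of $d_F(v)$. So (\ref{stoch}) gives (a).

For (b), suppose first that $d\ge1$. The mean of $d_F(v)$ under $\Pr_{k+1,f}$ is at least its mean under $\Pr_{k,f}$, by (\ref{stoch}). That in turn is at least its mean under $\Pr_{k,f^v}$, since the shift reweights by a nonincreasing function of $d_F(v)$. So some $e=vu$ satisfies
\[
p:=\Pr\nolimits_{k+1,f}(e\in F)\ \ge\ p':=\Pr\nolimits_{k,f^v}(e\in F).
\]
Put
\[
\begin{array}{ll}
s_1=R_{k+1}(G-e,f),&s_2=R_k(G-e,f^{vu}),\\[2pt]
s_3=R_k(G-e,f^v),&s_4=R_{k-1}(G-e,f^{vvu}).
\end{array}
\]
Here $s_1=0$ if $k=m-2$. If $k=0$, then $p'=0$ and all terms involving $s_4$ are to be omitted. Splitting according to whether $e\in F$ gives
\[
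R_{k+1}(G,f)=(1-p)s_1+ps_2,\qquad R_k(G,f^v)\ge(1-p')s_3+p's_4.
\]
By induction, (b) gives $s_1\le s_3$ and $s_2\le s_4$, while (a) gives $s_2\le s_3$. Therefore
\[
R_{k+1}(G,f)\le(1-p)s_3+(p-p')s_3+p's_4\le R_k(G,f^v).
\]
Finally, if $d=0$, then (b) says $R_{k+1}(G,f)\le R_k(G,f)$. This follows from (a) and (b) at any vertex of positive degree.\qed

\begin{cor}\label{corLC}
For any instance, the sequence $N_0,\ldots,N_\nu$ is positive and log-concave. If the instance has at most $m$ edges, and both $j+1$ and $\nu-j$ are at least $\gamma m/2$, then
\begin{equation}\label{ratios}
2^{-2/\gamma}\le N_{j+1}/N_j\le2^{2/\gamma}.
\end{equation}
\end{cor}
{\em Proof.}
Theorem \ref{ratio} makes $(Z_k)$ log-concave. Take $f_v(x)=s^{\max\{0,x-b_v\}}$ and let $s\to0$. The upper bound in (\ref{ratios}) follows from $(j+1)N_{j+1}\le mN_j$. The lower bound follows from $(N_{j+1}/N_j)^{\nu-j}\ge N_\nu/N_j\ge2^{-m}$.\qed

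\noindent
{\em Remark.}
For $b\equiv1$, log-concavity is a consequence of the Heilmann--Lieb theorem \cite{HL}. For general $b$ the generating polynomial need not have real roots, and the statement is a case of a conjecture of Wagner \cite{Wag}. Its role here is that of a tool.

\section{Conditioning on the size}\label{Size}

Given an instance and positive activities $\lambda=(\lambda_e)$, let $\pi_\lambda$ be the measure on $b$-matchings of all sizes with $\pi_\lambda(M)\propto\prod_{e\in M}\lambda_e$. We need two published results.

\begin{thm}[\cite{CG}]\label{CGthm}
If all $\lambda_e\le\Lambda$, then $\Var_{\pi_\lambda}(h)\le C\|h\|^2$ for all $h\in{\bf R}^E$, with $C$ depending only on $\Delta$ and $\Lambda$.
\end{thm}
(This is the spectral independence bound of \cite[Section 3.1]{CG}. A bound $\eta$ on the eigenvalues of the influence matrix bounds the covariance matrix by $1+\eta$ times its diagonal.)

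\begin{thm}[\cite{LY}]\label{LYthm}
Let $Y$ be a uniform $y$-subset of an $r$-set, where $\xi r\le y\le(1-\xi)r$. Then for all $g$,
\[
\Ent(g^2)\le\frac Cr\,\E\sum_{e\in Y,\ e'\notin Y}(g(Y-e+e')-g(Y))^2,
\]
with $C$ depending only on $\xi>0$.
\end{thm}

The second derivative of $s\mapsto\log\E e^{sh}$ is the variance of $h$ under the activities $\lambda_ee^{sh_e}$. So Theorem \ref{CGthm} implies that $\pi_\lambda$ satisfies (\ref{mgf}).

Suppose also that all $\lambda_e\ge1/\Lambda$. Given the states of any other edges, an edge is absent with probability at least $1/(1+\Lambda)$. A live edge whose neighbors are all absent is present with at least this probability. Hence the marginals of live edges are bounded away from $0$ and $1$, and Lemma \ref{subadd} shows that $\pi_\lambda$ is $C$-subadditive. The main point of this section is that subadditivity survives conditioning on the size.

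\begin{prop}\label{canon}
Let $(H,b)$ be an instance with at most $m$ edges, where $m\ge10/\gamma$, and let $\gamma m\le k\le\nu(H,b)-\gamma m$. Then the uniform measure $\mu$ on its $k$-edge $b$-matchings is $C$-subadditive, with $C$ depending only on $\Delta$ and $\gamma$.
\end{prop}
{\em Proof.}
We check the hypotheses of Lemma \ref{subadd}. Put $\Lambda=2^{2/\gamma}$.

Let $e$ be live. Let $A_j$ and $B_j$ count the $j$-edge $b$-matchings that contain and avoid $e$. Up to a shift of index in the case of $A_j$, these are the sequences $(N_j)$ of two instances on $H-e$, each with maximum size at least $\nu(H,b)-2$. So (\ref{ratios}) gives $A_{k\pm1}\le\Lambda A_k$ and $B_{k-1}\le\Lambda B_k$.

Deleting $e$ shows $A_k\le B_{k-1}\le\Lambda B_k$. Inserting $e$, after removing at most one edge at each of its ends, shows
\[
B_k\le\Delta^2(A_{k-1}+A_k+A_{k+1})\le3\Delta^2\Lambda A_k.
\]
Thus $\mu(e\in M)\in[c,1-c]$.

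For (\ref{mgf}), give every edge the activity $\lambda=N_k/N_{k+1}\in[1/\Lambda,\Lambda]$. By Corollary \ref{corLC}, $k$ is a most likely value of $|M|$ under $\pi_\lambda$. Since $\Var|M|\le Cm$, Chebyshev's inequality gives
\begin{equation}\label{lower}
\pi_\lambda(|M|=k)\ge c/\sqrt m.
\end{equation}
We claim that if $\|h\|_\infty\le1$ and $\lambda'_e=\lambda e^{h_e}$, then
\begin{equation}\label{upper}
\pi_{\lambda'}(|M|=k)\le C/\sqrt m.
\end{equation}
There are at least $k\ge\gamma m$ live edges. So there is a set $I$ of at least $cm$ live edges such that no edge is equal or adjacent to two of them. Let $W$ be the number of edges of $I$ whose neighbors are all absent. Exposing the neighborhoods in turn shows that $W$ dominates a ${\rm Bin}(|I|,c)$ variable.

Given $M\sm I$, the edges of $I$ are independent, and $W$ of them have probabilities bounded away from $0$ and $1$. The conditional probability that $|M|=k$ is therefore at most $C/\sqrt{W+1}$. Since $\E(W+1)^{-1}\le C/m$, we have (\ref{upper}).

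Combining (\ref{lower}), (\ref{upper}) and (\ref{mgf}) for $\pi_\lambda$, we find that for $\|h\|_\infty\le1$,
\begin{equation}\label{transfer}
\E_\mu e^h=\frac{\pi_{\lambda'}(|M|=k)}{\pi_\lambda(|M|=k)}\,\E_{\pi_\lambda}e^h
\le C\exp\left(\E_{\pi_\lambda}h+C\|h\|^2\right).
\end{equation}
It remains to remove the prefactor and correct the centering. Write $h=su$ with $\|u\|=1$ and $s\ge0$. Applying (\ref{transfer}) to $\pm u$ bounds $\E_\mu\exp|u-\E_{\pi_\lambda}u|$. Hence
\[
|\E_\mu u-\E_{\pi_\lambda}u|\le C,\qquad \E_\mu\exp|u-\E_\mu u|\le C.
\]
For $s\le1$, (\ref{mgf}) follows from the second bound and $e^{sy}\le1+sy+s^2e^{|y|}$. For $s\ge1$, the first bound and (\ref{transfer}) give
\[
\log\E_\mu e^{h-\E_\mu h}\le\log C+Cs+Cs^2\le C's^2.
\]
\qed

We also need a log-Sobolev inequality for measures in which the size is only weakly constrained. For a measure $\pi$ on the $b$-matchings of an instance, let
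\[
\cG_\pi(g)=\sum_X\ \sum_{e\ {\rm addable\ to}\ X}\pi(X)\,(g(X+e)-g(X))^2.
\]

\begin{prop}\label{soft}
Given $\Delta$ and $\Lambda$, there are $\eta_0>0$ and $C$ with the following property. Consider an instance with $q\ge1$ edges, and a function $\lambda:[0,q]\to[1/\Lambda,\Lambda]$ whose logarithm is $\kappa$-Lipschitz, where $\kappa q\le\eta_0$. If
\[
\pi(X)\propto\lambda(0)\lambda(1)\cdots\lambda(|X|-1)
\]
on $b$-matchings, then $\Ent_\pi(g^2)\le C\,\cG_\pi(g)$ for all $g\ge0$.
\end{prop}
{\em Proof.}
First let $\lambda$ be constant; here the argument is that of \cite{CLV}. Every $\pi^\tau$ is a measure of the same kind, so Lemma \ref{local} applies with $\eta=0$. Also $\pi^\tau$ is a product over the components of $U_\theta$. On a component with $j$ edges, Lemma \ref{crude} applies with $\alpha=(1+\Lambda)^{-j}$.

A given edge lies in at most $(6\Delta)^j$ connected sets of $j$ edges. Thus, with $\theta=(12\Delta)^{-1}(1+\Lambda)^{-3}$,
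\[
\varphi(\theta)\le\sum_{j\ge1}(6\Delta\theta)^j\,4(1+\Lambda)^{3j}\,\cG_\pi(g)=4\cG_\pi(g).
\]
This proves the constant case, say with constant $C_0$.

In general, by continuity there is an $x_0\in[0,q]$ such that $|X|$ has mean $x_0$ under $\pi_0:=\pi_{\lambda(x_0)}$. Write $\pi=\pi_0e^{-V(|X|)}/Z$, with $V(\lfloor x_0\rfloor)=0$. Then
\[
|V(j+1)-V(j)|\le\kappa|j-x_0|,\qquad |V(|X|)|\le\kappa\Psi,
\]
where $\Psi=(\,\big||X|-x_0\big|+1)^2$.

We have $\E_{\pi_0}e^{t(|X|-x_0)}\le e^{Cqt^2}$ for all real $t$, by (\ref{mgf}) if $|t|\le1$ and trivially otherwise. Integrating against a Gaussian gives $\E_{\pi_0}e^{\Psi/s}\le e$ for $s=C_1q$, where $C_1\ge1$ depends only on $\Delta$ and $\Lambda$. Put $\eta=\kappa s$, and choose $\eta_0$ so small that $\eta\le1/10$ and $2C_0\eta^2\le1/10$.

Let $\omega=g^2\pi$ be a probability measure, and let $K=D(\omega\|\pi_0)$. Then $\E_\omega\Psi\le s(K+1)$. By Jensen's inequality, $Z\le\E_{\pi_0}e^{\kappa\Psi}\le e^\eta$. So
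\begin{equation}\label{DK}
D(\omega\|\pi)=K+\E_\omega V+\log Z\le(1+\eta)K+2\eta.
\end{equation}
Let $g_0=ge^{-V/2}/\sqrt Z$, so that $\omega=g_0^2\pi_0$. With $w=V(|X|+1)-V(|X|)$ we have $|w|\le1$, and
\begin{eqnarray*}
\pi_0(X)(g_0(X+e)-g_0(X))^2&=&\pi(X)\big(e^{-w/2}g(X+e)-g(X)\big)^2\\
&\le&\pi(X)\left[6(g(X+e)-g(X))^2+2w^2g(X)^2\right].
\end{eqnarray*}
Since $w^2\le\kappa^2\Psi$, the constant case gives
\[
K\le6C_0\,\cG_\pi(g)+2C_0q\kappa^2\E_\omega\Psi\le6C_0\,\cG_\pi(g)+(K+1)/10.
\]
Together with (\ref{DK}), this yields $D(\omega\|\pi)\le8C_0\,\cG_\pi(g)+1/2$. Lemma \ref{tight} completes the proof.\qed

\section{Proof of the main inequality}\label{Proof}

Throughout this section $m/(16\Delta)\le k\le(1-\delta)\nu$, and constants depend only on $\Delta$ and $\delta$.

The plan is to fix $M$ outside a sparse random set of edges. Most of the edges left free are then isolated, and they form a reservoir with which the others can trade. This requires $M$ to have many addable edges. Local swaps are used only to deal with the states that do not.

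An {\em augmenting trail} for $M$ is a trail $e_1,\ldots,e_{2j+1}$ whose even edges are in $M$, whose odd edges are not, and whose symmetric difference with $M$ is a $b$-matching. For $0\le i\le j$, the set
\[
M_i=M\triangle\{e_1,\ldots,e_{2i}\}
\]
is a $b$-matching. Indeed, only the initial vertex of the trail can gain degree, it gains at most $1$, and it has spare capacity in $M$. Thus
\begin{equation}\label{slide}
\mbox{$M_0,M_1,\ldots,M_j$ is a sequence of local swaps, and $e_{2j+1}$ is addable to $M_j$.}
\end{equation}

\begin{lemma}\label{trails}
The $k$-edge $b$-matchings are connected under swaps. Moreover, there are constants $\beta>0$ and $L$ such that each of them has at least $\beta m$ augmenting trails of length at most $L$, with no edge in or adjacent to two of these trails.
\end{lemma}
{\em Proof.}
Fix a maximum $b$-matching $M^*$. At each vertex, pair as many edges of $M\sm M^*$ with edges of $M^*\sm M$ as possible. This splits $M\triangle M^*$ into alternating trails. At least $\nu-k\ge\delta\nu$ of them have an unpaired edge of $M^*$ at each end. Each of these is augmenting, since the number of unpaired $M^*$-edges at a vertex is at most its spare capacity in $M$.

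The total length is at most $2\nu$, so at least $\delta\nu/2$ of these trails have length at most $L=\lceil4/\delta\rceil$. They are edge-disjoint and degrees are bounded, so a greedy choice gives the required family.

If $M\not\subseteq M^*$, take one such trail. Swap its first edge for its second or, if it has length $1$, for any edge of $M\sm M^*$. This lowers $|M\sm M^*|$. Since the $k$-subsets of $M^*$ are connected under swaps, so is the whole space.\qed

By Lemmas \ref{crude} and \ref{trails}, Theorem \ref{LSI} holds when $m$ is bounded. So we assume from now on that $m$ is large. Fix $g\ge0$ with $\E_\mu g^2=1$, and let $\omega=g^2\mu$.

\begin{lemma}\label{holes}
There is a constant $0<\xi\le1/(16\Delta)$ such that $\cB=\{M:a(M)<\xi m\}$ satisfies
\[
\omega(\cB)\le C\cL(g)/m+e^{-cm}.
\]
\end{lemma}
{\em Proof.}
Let $U=U_{1/2}$, and call a component of $U$ {\em small} if it has at most $L$ edges. Declare two $k$-edge $b$-matchings equivalent if they are linked by local swaps, each within a small component.

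Distinct components share no vertex. So each class is a product over the small components, with factors of size at most $2^L$, and $\mu$ is uniform on it. By tensorization and Lemma \ref{crude}, for every $U$,
\begin{equation}\label{classes}
\sum_\Omega\omega(\Omega)\,D\big(\omega(\cdot|\Omega)\,\|\,\mu(\cdot|\Omega)\big)\le4\cdot2^{3L}\cL(g),
\end{equation}
the sum being over classes $\Omega$.

Call a small component {\em useful} for a class if some state of its factor has an addable edge in that component. For fixed $M$, each trail of Lemma \ref{trails} is a component of $U$ with probability at least $2^{-2\Delta L}$, and these events are independent. By (\ref{slide}), such a component is useful for the class of $M$. So, with probability at least $1-e^{-cm}$, this class has at least $\beta'm$ useful components, where $\beta'=2^{-2\Delta L-1}\beta$.

Let $\Omega$ be a class with this many useful components. Under $\mu(\cdot|\Omega)$ they contain addable edges independently, each with probability at least $2^{-L}$. Hence $\mu(\cB|\Omega)\le e^{-2c_1m}$ for some constant $c_1>0$, provided $\xi\le2^{-L-1}\beta'$. The entropy inequality, applied to $c_1m{\bf 1}_{\cB}$, gives
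\[
c_1m\,\omega(\cB|\Omega)\le D\big(\omega(\cdot|\Omega)\,\|\,\mu(\cdot|\Omega)\big)+e^{-c_1m}.
\]
Average over classes and over $U$, using (\ref{classes}). The remaining classes contribute at most $e^{-cm}$ to $\omega(\cB)$.\qed

\noindent
{\em Proof of Theorem \ref{LSI}.}
Let $\Lambda=8/\xi$, and let $\eta_0$ be given by Proposition \ref{soft}. We may assume $\eta_0\le1$. Set $\theta=\eta_0\xi/(32\Delta)$, and let $\varphi$ be as in Lemma \ref{local}, with $\pi=\mu$.

We first check the hypothesis of that lemma. Fix $M$ and $p\ge\theta$. With probability at least $1-e^{-cm}$, the set $U_p$ contains at least $\gamma m$ edges of $M$ and at least $\gamma m$ of the trails of Lemma \ref{trails}, for a suitable constant $\gamma>0$. The trails are vertex-disjoint, so they can be used simultaneously. The residual instance, with size $|M\cap U_p|$, then satisfies the hypotheses of Proposition \ref{canon}. Since $\mu\ge e^{-m}$, we obtain
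\begin{equation}\label{step1}
D(\omega\|\mu)\le C\varphi(\theta)+e^{-cm}.
\end{equation}

Now let $U=U_\theta$, $\tau=M\sm U$ and $k'=k-|\tau|$. Let $A$ be the set of edges of $U$ that have a neighbor in $U$. Let $J$ be the set of edges of $U\sm A$ that are live in the residual instance, and let $r=|J|$. Call $(U,\tau)$ {\em good} if
\[
|U|\le2\theta m,\qquad|A|\le4\Delta\theta^2m,\qquad
k'-|A|\ge\frac{\xi\theta m}4,\qquad r-k'\ge\frac{\xi\theta m}4.
\]

We claim that for each $M\notin\cB$, the pair is good with probability at least $1-e^{-cm}$. The means of $|U|$ and $|A|$ are at most $\theta m$ and $2\Delta\theta^2m$. An edge is isolated in $U$ with probability at least $3\theta/4$, and it then belongs to $J$ if it is in $M$ or addable to $M$. There are at least $\xi m$ edges of each of these two kinds.

Changing the status of one edge in $U$ changes each of these counts by at most $2\Delta$. So, by the bounded differences inequality, with probability at least $1-e^{-cm}$ the first two conditions hold and both $|J\cap M|$ and $|J\sm M|$ are at least $\xi\theta m/2$. The claim follows, since $k'=|J\cap M|+|A\cap M|$ and $4\Delta\theta^2\le\xi\theta/4$.

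Fix a good pair. Under $\mu^\tau$, a configuration consists of an arbitrary residual $b$-matching $X\subseteq A$ and a set $Y\subseteq J$ of size $y=k'-|X|$. Given $X$, the set $Y$ is uniform, and both $y$ and $r-y$ are at least $\xi\theta m/4$. The law $\pi$ of $X$ is proportional to $\binom r{k'-|X|}$. It therefore has the form in Proposition \ref{soft}, with
\[
\lambda(x)=\frac{k'-x}{r-k'+x+1},\qquad0\le x\le|A|.
\]
The numerator and denominator lie between $\xi\theta m/4$ and $2\theta m$. Hence $\lambda\in[1/\Lambda,\Lambda]$, and $\log\lambda$ is $\kappa$-Lipschitz with $\kappa=8/(\xi\theta m)$. Moreover $\kappa|A|\le32\Delta\theta/\xi=\eta_0$.

Put $\hat g(X)=\E_{\mu^\tau}[g^2|X]^{1/2}$. By the chain rule and Proposition \ref{soft} (not needed if $A$ is empty),
\begin{equation}\label{split}
\Ent_{\mu^\tau}(g^2)=\Ent_\pi(\hat g^2)+\E_\pi\Ent(g^2|X)\le C\,\cG_\pi(\hat g)+\E_\pi\Ent(g^2|X).
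\end{equation}
Theorem \ref{LYthm} bounds the last term by $C/m$ times the expected sum of $(g(M')-g(M))^2$ over swaps within $J$.

For the other term, let $e\in A$ be addable to $X$. Deleting a uniform element from $Y$ produces a uniform $(y-1)$-subset of $J$. So the triangle inequality in $L^2$ gives
\[
(\hat g(X+e)-\hat g(X))^2\le\frac1y\,\E\Big[\sum_{e'\in Y}\big(g(X+e,Y-e')-g(X,Y)\big)^2\,\Big|\,X\Big].
\]
Each term on the right is a swap, and $y\ge cm$. Thus for good pairs (\ref{split}) gives
\[
\Ent_{\mu^\tau}(g^2)\le\frac Cm\,\E_{\mu^\tau}\sum_{M'}(g(M')-g(M))^2,
\]
the sum being over swaps from $M$. For all other pairs we use $D(\omega^\tau\|\mu^\tau)\le m$. Averaging,
\[
\varphi(\theta)\le C\cS(g)/m+m\left(\omega(\cB)+e^{-cm}\right).
\]
With (\ref{step1}), this gives
\begin{equation}\label{step2}
D(\omega\|\mu)\le C\big(\cS(g)/m+m\,\omega(\cB)\big)+e^{-cm}.
\end{equation}
By Lemma \ref{holes}, and since $m$ is large,
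\[
\Ent_\mu(g^2)\le C\big(\cS(g)/m+\cL(g)\big)+1/2.
\]
The theorem now follows from Lemma \ref{tight}.\qed

\section{Final remarks}\label{Remks}

The two walks differ in how they treat states with few addable edges. From such a state $P$ makes local swaps readily, whereas $Q$ makes any particular swap only with probability $1/(km)$. The following example exploits this and proves Theorem \ref{Qthm}(b).

\mn
{\em Example.}
Let $G$ consist of $N$ disjoint paths, each with $2j+1$ edges, and let $k=jN$. Then $\nu=(j+1)N$, so we may take $\delta=1/(j+1)$.

Let ${\cal A}$ be the set of matchings that have exactly $j$ edges in each path and no addable edge. One path has $\binom{j+2}2$ matchings of size $j$, and $j+1$ of them have an addable edge. Hence $\mu({\cal A})\le(j/(j+2))^N$, which is less than $1/4$ for large $N$.

Start $Q$ from the matching in ${\cal A}$ that leaves both ends of every path uncovered. While the chain is in ${\cal A}$, no edge can pass from one path to another. Each path then allows at most four swaps, and each of these moves one of its two uncovered vertices by distance $2$. These vertices start at distance $2j+1$. So the chain cannot leave ${\cal A}$ until some path has been changed $j$ times.

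The probability that this happens within $t$ steps is at most
\[
N\binom tj\Big(\frac4{km}\Big)^j\le N\Big(\frac{4t}{km}\Big)^j.
\]
This is at most $1/4$ when $t\le km/(4(4N)^{1/j})$. At such times the total variation distance from $\mu$ is at least $1/2$. Thus $\tmix(Q,1/4)=\Omega(n^{2-1/j})$.\qed

Only exponentially rare starting states can slow $Q$ down in this way. Let $m$ be large and $k\ge m/(16\Delta)$. Taking $g=1$ in Lemma \ref{holes} gives $\mu(\cB)\le e^{-cm}$. If the initial density with respect to $\mu$ is at most $e^{cm/2}$, then the same is true at all later times, so $\omega(\cB)$ remains exponentially small. Then (\ref{Qdrop}) and (\ref{step2}) show that $Q$ is within $o(1)$ of $\mu$ after $O(k\log k)$ steps.

For the worst starting state, Theorem \ref{Qthm} determines the exponent only in the limit $\delta\to0$.

\begin{question}
For fixed $\Delta$ and $\delta$, is $\tmix(Q,1/4)=O(n^{2-c})$ for some $c>0$? Does the example above give the right exponent?
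\end{question}

We have made no attempt to control the dependence of the constants on $\Delta$ and $\delta$, and the proof gives very poor bounds. In view of the degree-free results of \cite{CCZ,MY} for fluctuating size, it is natural to ask the following.

\begin{question}
For fixed $\delta$, does Theorem \ref{Mthm} hold with $C$ polynomial in $\Delta$?
\end{question}

\end{document}
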